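\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption*}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\B}{\mathcal B}
\newcommand{\mm}{\mathfrak m}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\LG}{\mathrm{LocGeod}}
\newcommand{\freq}{\mathtt{freq}}
\newcommand{\exc}{\mathrm{exc}}

\title[Sharp entropy asymptotics for branched coverings]{Sharp entropy asymptotics for Gromov-Thurston manifolds and branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavallucci and Incerti-Medici computed the entropy of a branched covering of degree $k$ up to a bounded error. We identify the constant term in non-positive curvature, and the exact polynomial rate of the remainder in negative curvature. They expected the projected Bowen-Margulis measures to converge to a measure of maximal entropy of a limit system. We prove that every limit point has maximal entropy, and that convergence holds for Gromov-Thurston pairs of dimension two. In every higher dimension we construct pairs for which convergence fails, and the remainder oscillates periodically in $\log\log k$.
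\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Gromov-Thurston pair} $(Y,\Sigma)$ consists of a closed oriented hyperbolic manifold $Y$ and a totally geodesic submanifold $\Sigma$ of codimension two that bounds an embedded, oriented, totally geodesic hypersurface. Neither $\Sigma$ nor the hypersurface is required to be connected. The cyclic coverings of $Y$ branched along $\Sigma$ are the manifolds of \cite{GT}, and the lifted metric makes them locally CAT$(-1)$. We study their geodesic flows as the degree goes to infinity. We work in the general setting of Cavallucci and Incerti-Medici \cite{CI}.

\begin{assumption*}
$Y$ is a compact, geodesic, locally CAT$(\kappa)$ space and $\Sigma\subseteq Y$ is closed and locally convex. Some non-trivial local geodesic segment meets $\Sigma$ exactly at its two endpoints. The least length of such a segment is $L=\mathrm{inj}^\perp(\Sigma)>0$.
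\end{assumption*}

A \emph{branched covering of degree $k\ge2$} is a map $\pi\colon X\to Y$ that is a homeomorphism over $\Sigma$ and a $k$-sheeted covering elsewhere, where $X$ has the lifted length metric. One example is the \emph{wedge}, made of $k$ copies of $Y$ glued along $\Sigma$. By \cite{CI}, the topological entropy $h_k$ of the geodesic flow of $X$ depends only on $(Y,\Sigma,k)$. The projections to $Y$ of the local geodesic lines of $X$ form a compact space $\B=\mathrm{Broken}_{\mathrm{bc}}(Y,\Sigma)$, which carries a flow and depends only on $(Y,\Sigma)$. Assuming $\htop(\B)<\infty$, \cite[Theorem 1.5]{CI} states that
\begin{equation}\label{eq:old}
\frac{\log(k-1)}{L}\le h_k\le\frac{\log k}{L}+\htop(\B).
\end{equation}

Our first result closes the gap in \eqref{eq:old} and removes the finiteness hypothesis when $\kappa\le0$. Let $\B^\perp\subseteq\B$ consist of the concatenations of shortest segments from the Assumption.

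\begin{theorem}\label{thm:constant}
Let $\kappa\le0$. Then $\htop(\B)<\infty$, the sequence $h_k-\log(k-1)/L$ is finite and non-increasing, and
$$h_k=\frac{\log(k-1)}{L}+\htop(\B^\perp)+o(1).$$
If $\nu_k$ is a measure of maximal entropy for a covering of degree $k$, then every weak limit point of the projections of the $\nu_k$ to $\B$ is a measure of maximal entropy of $\B^\perp$.
\end{theorem}

When $\kappa=-1$ there are finitely many shortest segments. They are the edges of a finite graph $G$ whose vertices are their endpoints. Let $A_{pq}$ be the number of oriented edges from $p$ to $q$, and let $\lambda\ge1$ be the spectral radius of the symmetric matrix $A$. A component of $G$ is \emph{dominant} if its spectral radius is $\lambda$. In Definition \ref{def:delta} we introduce a length $\delta\in(0,\infty]$, the least cost of a detour that starts and ends in dominant components. It is finite for Gromov-Thurston pairs.

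\begin{theorem}\label{thm:rate}
Let $\kappa=-1$. Then
$$h_k=\frac{\log(k-1)+\log\lambda}{L}+k^{-\delta/L+o(1)}.$$
If $\delta=\infty$, this means that the remainder is $O(k^{-M})$ for every $M$.
\end{theorem}

For instance, let $Y$ be a circle of length $L$ and $\Sigma$ a point. Then $\lambda=2$ and $\delta=L$, in agreement with the value $h_k=\log(2k-1)/L$ for a rose.

For $\kappa=-1$ the Bowen-Margulis measure of $X$ projects to a measure $\mm_k$ on $\B$ that depends only on $(Y,\Sigma,k)$. By \cite[Theorem 1.7]{CI} the limit points of $\{\mm_k\}$ are supported on $\B^\perp$. The authors of \cite{CI} expect that the sequence converges and that the limit has maximal entropy on $\B^\perp$. Theorem \ref{thm:constant} confirms the statement about entropy. The next two theorems settle the one about convergence. To a component of $G$ we associate the suspension of its Parry measure, which we call its \emph{Parry measure} on $\B^\perp$.

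\begin{theorem}\label{thm:conv}
Let $\kappa=-1$. Every limit point of $\{\mm_k\}$ is a convex combination of the Parry measures of the dominant components. The sequence converges if there is only one dominant component, or if $\Sigma$ is finite. In particular it converges for all Gromov-Thurston pairs of dimension two.
\end{theorem}

\begin{theorem}\label{thm:osc}
For every $n\ge3$ there is a Gromov-Thurston pair of dimension $n$ with the following properties.
\begin{itemize}
\item[(i)] The graph $G$ has two components, and the Parry measure of each is a limit point of $\{\mm_k\}$. Hence $\{\mm_k\}$ does not converge.
\item[(ii)] There is a continuous, positive, non-constant, $2L$-periodic function $\Theta$ such that
$$h_k=\frac{\log(k-1)+\log\sqrt2}{L}+\frac{\Theta(\log\log k)+o(1)}{k^{\delta/L}\,(\log k)^{(\log2)/(2L)}}.$$
\end{itemize}
\end{theorem}

So the remainder in Theorem \ref{thm:rate} need not be equivalent to any $c\,k^{-a}(\log k)^b$. Finally, the range of curvatures in Theorem \ref{thm:constant} cannot be enlarged.

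\begin{proposition}\label{prop:positive}
For every $\kappa>0$ there is a pair with $\htop(\B)=\infty$, although the geodesic flow of $Y$ has zero entropy. There is also a pair with $\htop(\B)<\infty$ and $\inf_k\,(h_k-\log(k-1)/L)>\htop(\B^\perp)$.
\end{proposition}

\subsection{Comparison with the literature}
Stocker \cite{St} proved a logarithmic lower bound for the entropy of Gromov-Thurston manifolds. The best earlier estimate that we know is \eqref{eq:old}, and we use the pressure formula of \cite{CI} on which it rests.

As observed in \cite{CI}, letting $k\to\infty$ is a zero-temperature limit, and our statements have counterparts for subshifts of finite type. There, the convergence of the pressure to its asymptote is classical, see \cite{BLL}. Leplaideur and Mengue \cite{LM} found its exponential rate for Lipschitz potentials whose Aubry set is of finite type. Br\'emont \cite{Br} proved convergence of the equilibrium states for locally constant potentials, and our use of o-minimality follows his idea. Chazottes and Hochman \cite{CH} constructed a Lipschitz potential without a zero-temperature limit. These results do not apply directly to $\B$, where the potential is discontinuous and is imposed by the geometry.

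The oscillation in Theorem \ref{thm:osc} comes from a lacunary sum of the kind studied by Hardy \cite{Ha}. The manifolds are built by ping-pong, as in \cite{Gi}, and by subgroup separability \cite{BHW,HW}. Hamenst\"adt and J\"ackel \cite{HJ} used separability earlier to construct branch loci with large normal injectivity radius.

\subsection{Structure of the paper}
Section \ref{sec:prel} recalls what we need from \cite{CI}, and Section \ref{sec:constant} proves Theorem \ref{thm:constant}. Section \ref{sec:series} expresses $h_k$ through a series over polygons. We use it to prove Theorems \ref{thm:rate}, \ref{thm:conv} and \ref{thm:osc} in Sections \ref{sec:rate}, \ref{sec:conv} and \ref{sec:osc}. Section \ref{sec:positive} proves Proposition \ref{prop:positive}.

\section{Preliminaries}\label{sec:prel}

Entropies and invariant measures refer to time-one maps, and measures are probabilities. The space $\LG(X)$ of local geodesic lines has the metric $\sup_t e^{-|t|}d(\gamma(t),\gamma'(t))$. We write $\Pi\colon\LG(X)\to\B$ for the projection.

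\subsection{Broken geodesics}
The \emph{external pieces} of $\eta\in\B$ are its restrictions to the closures of the components of $\eta^{-1}(Y\setminus\Sigma)$. Let $\freq(\eta)$ be the number of times in $(-1,0]$ at which an external piece starts. Let $\freq_{\mathrm{ext}}(\eta)$ count those of these times near which $\eta$ is a local geodesic of $Y$. Both functions are bounded and Borel. For an invariant measure $\mu$ on $\B$ put
$$\mathscr P_k(\mu)=h_\mu+\log(k-1)\int\freq\,d\mu+\log\frac{k}{k-1}\int\freq_{\mathrm{ext}}\,d\mu.$$

\begin{proposition}[{\cite[Theorem 1.3 and its proof]{CI}}]\label{prop:CI}
For every covering of degree $k$, $\mathscr P_k(\mu)$ is the supremum of $h_\nu$ over the invariant measures $\nu$ with $\Pi_\#\nu=\mu$. In particular $h_k=\sup_\mu\mathscr P_k(\mu)$.
\end{proposition}

\begin{proposition}[{\cite[Propositions 3.3, 8.8 and Theorem 6.2]{CI}}]\label{prop:CI2}
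Let $\kappa=-1$ and $k\ge3$. Then $h_k$ is the critical exponent of $\pi_1(X)$. The Bowen-Margulis measure is flow-invariant and has entropy $h_k$, and its projection $\mm_k$ is the same for all coverings of degree $k$. The graph $G$ is finite, and $\B^\perp$ is the suspension of its edge shift with constant roof $L$.
\end{proposition}

\subsection{Locally CAT$(0)$ spaces}
The next lemma is Manning's convexity argument \cite{Ma}, see also \cite{Ri}. We include it because our spaces need not be geodesically complete.

\begin{lemma}\label{lem:convex}
Let $X$ be compact, geodesic and locally CAT$(0)$, and let $r,D>0$. There is $C$ such that the following holds for all $T\in\mathbb N$ and $x,y\in\tilde X$. If the elements of a $(T,r)$-separated subset of $\LG(X)$ have lifts with $\tilde\gamma(0)\in B(x,D)$ and $\tilde\gamma(T)\in B(y,D)$, then there are at most $C$ of them. Consequently the geodesic flow has finite entropy and $\nu\mapsto h_\nu$ is upper semicontinuous.
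\end{lemma}

\begin{proof}
Choose $b>0$ with $e^{-b}\operatorname{diam}X<r$. By cocompactness, every ball of radius $D+b$ in $\tilde X$ is covered by a bounded number of sets of diameter less than $r$. Suppose two lifts lie in the same such sets at times $-b$ and $T+b$. By convexity they are $r$-close on $[-b,T+b]$, so their projections are not separated. This gives $C$.

A ball of radius $T$ is covered by $e^{O(T)}$ unit balls, so the entropy is finite. Lines that stay sufficiently close to a given line have lifts that stay close to a lift of it. Their separated subsets therefore have size bounded independently of $T$. So the flow is $h$-expansive, which implies upper semicontinuity \cite{Bo,Mi}.
\end{proof}

Let $\kappa\le0$ and $Y=\Gamma\backslash\tilde Y$. The components of the preimage of $\Sigma$ in $\tilde Y$ are called \emph{walls}. They are closed and convex. A segment between distinct walls contains a lift of an external piece, so distinct walls are at distance at least $L$. The segments of length $L$ between distinct walls are called \emph{bridges}. They are exactly the lifts of the shortest segments.

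It follows that $\eta\in\B$ lies in $\B^\perp$ if and only if $d(\eta(t),\Sigma)=d(t,t_0+L\Z)$ for some $t_0$ and all $t$. Thus $\B^\perp$ is compact. It is non-empty, since it contains the back-and-forth motion along a shortest segment.

\section{The constant term of the entropy}\label{sec:constant}

In this section $\kappa\le0$.

\begin{lemma}\label{lem:freq}
Every invariant measure $\mu$ on $\B$ satisfies $\int\freq\,d\mu\le1/L$, with equality if and only if $\mu(\B^\perp)=1$.
\end{lemma}

\begin{proof}
Let $I(\eta)$ be the union of the intervals $[t,t+L)$, where $t$ runs over the starting times of the external pieces. These intervals are disjoint. So the length of $I(\eta)\cap(-T,0]$ differs by at most $L$ from $L$ times the number of starting times in $(-T,0]$. Integrating and letting $T\to\infty$ gives
$$L\int\freq\,d\mu=\int\mathrm{Leb}\big(I(\eta)\cap(-1,0]\big)\,d\mu(\eta)\le1.$$
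By invariance, equality holds if and only if $I(\eta)$ has full measure in $\R$ for almost every $\eta$. This means that the starting times form a coset of $L\Z$, that is, $\eta\in\B^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
By Lemma \ref{lem:convex} every $h_k$ is finite, and $\htop(\B)\le h_2$ because $\Pi$ is a factor map.

The functional $\mathscr P_k$ is upper semicontinuous. Indeed, let $\mu_j\to\mu$. By Proposition \ref{prop:CI} there are lifts $\nu_j$ with $h_{\nu_j}\ge\mathscr P_k(\mu_j)-1/j$. Every limit point of $\{\nu_j\}$ lifts $\mu$, so Lemma \ref{lem:convex} gives $\mathscr P_k(\mu)\ge\limsup_j\mathscr P_k(\mu_j)$.

Put $c_k=h_k-\log(k-1)/L$. It is the maximum of the upper semicontinuous functional
$$\mathscr Q_k(\mu)=h_\mu-\log(k-1)\Big(\frac1L-\int\freq\,d\mu\Big)+\log\frac{k}{k-1}\int\freq_{\mathrm{ext}}\,d\mu.$$
By Lemma \ref{lem:freq}, $\mathscr Q_k(\mu)$ is non-increasing in $k$. It tends to $h_\mu$ if $\mu(\B^\perp)=1$, and to $-\infty$ otherwise. Hence $c_k$ decreases to a limit $c$, and $c\ge\htop(\B^\perp)$ by the variational principle.

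Let $\mu_k$ maximize $\mathscr Q_k$. For instance, $\Pi_\#\nu_k$ does. Let $\mu_{k_j}\to\mu$. For each fixed $m$,
$$\mathscr Q_m(\mu)\ge\limsup_j\mathscr Q_m(\mu_{k_j})\ge\limsup_j\mathscr Q_{k_j}(\mu_{k_j})=c.$$
Letting $m\to\infty$ we get $\mu(\B^\perp)=1$ and $h_\mu\ge c$. Therefore $h_\mu=c=\htop(\B^\perp)$.
\end{proof}

\section{Polygons and a series for the entropy}\label{sec:series}

In Sections \ref{sec:series}--\ref{sec:osc} we assume $\kappa=-1$ and $k\ge3$, and we put
$$s_k=\frac{\log(k-1)+\log\lambda}{L}.$$
Since $\htop(\B^\perp)=(\log\lambda)/L$, Theorem \ref{thm:constant} gives $0\le h_k-s_k\to0$.

\subsection{Polygons}
A \emph{polygon} with $m$ sides is a piecewise geodesic $\xi=[x_0,\dots,x_m]$ in $\tilde Y$, where $x_i$ lies in a wall $W_i$ and $W_i\ne W_{i+1}$. The sides may meet other walls. Its \emph{itinerary} is $(W_0,\dots,W_m)$ and its \emph{excess} is $\exc(\xi)=\ell(\xi)-mL\ge0$.

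Polygons of excess zero are the lifts of walks in $G$, and their itineraries are called \emph{tight}. Two walls are joined by at most one bridge, because $\tilde Y$ contains no flat rectangle. So a tight itinerary determines its walk. Moreover, an itinerary is tight exactly when consecutive walls are joined by bridges and each of these bridges starts where the previous one ends.

\begin{definition}\label{def:delta}
The number $\delta$ is the infimum of the excesses of the polygons whose itinerary is not tight and whose first and last sides are bridges over dominant components.
\end{definition}

For a Gromov-Thurston pair, a vertex of $G$ has lifts on two walls at distance greater than $L$, so $\delta<\infty$.

\begin{lemma}\label{lem:near}
For every $\rho>0$ there is $\varepsilon(\rho)>0$ such that, if a side has excess less than $\varepsilon(\rho)$, then its two walls are joined by a bridge whose endpoints are within $\rho$ of those of the side.
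\end{lemma}

\begin{proof}
Take counterexamples with excess tending to zero and translate them into a compact set. Along a subsequence their walls are constant and they converge to a bridge between those walls. This is a contradiction.
\end{proof}

Fix $\rho_0>0$ such that distinct lifts of vertices of $G$ are more than $2\rho_0$ apart, and put $\varepsilon_0=\varepsilon(\rho_0)$. A side is \emph{good} if its excess is less than $\varepsilon_0$, and \emph{bad} otherwise. The bridges of consecutive good sides fit together, so a polygon with only good sides has a tight itinerary. In particular $\delta\ge\varepsilon_0>0$.

\subsection{The series}
Fix a closed ball $F\subseteq\tilde Y$ with $\Gamma F=\tilde Y$. A \emph{code} is a tuple $c=(W_1,\dots,W_m;g)$, where $m=|c|\ge0$, the $W_i$ are walls with $W_i\neq W_{i+1}$, and $g\in\Gamma$. A \emph{path with code $c$} is a piecewise geodesic $[x_0,\dots,x_{m+1}]$ with $x_0\in F$, $x_i\in W_i$ for $1\le i\le m$, and $x_{m+1}\in gF$. For $f\in C(Y)$, lifted to $\tilde Y$, and $s>\max f$, put
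$$Z_k(s,f)=\sum_c(k-1)^{|c|}\max_{\xi\text{ with code }c}\exp\int_\xi(f-s).$$
We write $\mm_k(f)=\int f(\eta(0))\,d\mm_k(\eta)$.

\begin{proposition}\label{prop:series}
If $Z_k(s,f)<\infty$, then $h_k+\mm_k(f)\le s$. Conversely, $Z_k(s,0)<\infty$ for every $s>h_k$.
\end{proposition}

\begin{proof}
We may take $X$ to be the wedge. Its universal cover is a tree of spaces. It is a union of convex copies of $\tilde Y$, called \emph{chambers}, with $k$ chambers glued along each wall, and the incidence graph of chambers and walls is a tree. The lift $\tilde\pi\colon\tilde X\to\tilde Y$ is an isometry on each chamber. A \emph{tile} is the part of a chamber lying over some $gF$.

Fix a tile over $F$. Any tile determines a code, through the walls on the path in the tree between the two chambers. Each code $c$ comes from exactly $(k-1)^{|c|}$ tiles, where tiles are indexed by a chamber and an element of $\Gamma$. A geodesic between the two tiles passes through those walls in order, so it projects to a path with code $c$. Conversely, every path with code $c$ lifts to a path between the two tiles. Hence $Z_k(s,0)$ is the sum of $e^{-sd}$ over all tiles, where $d$ is the distance to the fixed tile. The tiles form finitely many $\pi_1(X)$-orbits, so this sum converges when $s$ exceeds the critical exponent $h_k$.

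Now let $E\subseteq\LG(X)$ be $(T,r)$-separated. Above each copy of $Y$ fix one tile over $F$. Each $\gamma\in E$ has a lift that starts in one of these $k$ tiles. By Lemma \ref{lem:convex}, boundedly many of these lifts share their tiles at times $0$ and $T$. Therefore
$$\sum_{\gamma\in E}\exp\int_0^Tf(\pi\gamma(t))\,dt\le C(k,r)\,e^{sT}Z_k(s,f).$$
So the continuous potential $\gamma\mapsto\int_0^1f(\pi\gamma(t))\,dt$ has topological pressure at most $s$. The variational principle \cite[Theorem 9.10]{Wa}, applied to the Bowen-Margulis measure, gives $h_k+\mm_k(f)\le s$.
\end{proof}

We shall estimate $Z_k$ in two ways.

\smallskip
\noindent\textbf{Lower bounds.} Consider a family of polygons with a common initial point and pairwise distinct itineraries. After a translation they give paths with distinct codes. Writing $m(\xi)$ for the number of sides, we obtain
\begin{equation}\label{eq:lower}
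\sum_\xi(k-1)^{m(\xi)}e^{-s\ell(\xi)}<\infty\qquad\text{for every }s>h_k.
\end{equation}

\noindent\textbf{Upper bounds.} We choose a maximizing path for each code and describe it from left to right. At each stage the current wall is known exactly and the current vertex is known up to a bounded error. The description determines the code, so it suffices to sum over descriptions.

A segment of length $\ell\ge\ell_0$ can always be described by the integer $j=\lfloor\ell-\ell_0\rfloor$, the wall of its endpoint, and a translate of $F$ containing that endpoint. By cocompactness there are at most $C(\ell_0)K^j$ choices for a given $j$, with $K$ fixed. So, for $s\ge s_*:=1+\log K$, the weights $e^{-s\ell}$ of such a step add up to at most
\begin{equation}\label{eq:tail}
\sum_{j\ge0}C(\ell_0)K^je^{-s(\ell_0+j)}\le2C(\ell_0)\,e^{-s\ell_0}.
\end{equation}
Taking $\ell_0=0$, we see that the first and last segments of a path contribute a finite factor once $s\ge s_*+\max f$. The codes with $|c|=0$ also have finite sum. Only the polygon $[x_1,\dots,x_m]$ matters for convergence.

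\section{The remainder in negative curvature}\label{sec:rate}

We prove Theorem \ref{thm:rate}. For $s>s_k$ put
$$z=(k-1)e^{-sL}=\lambda^{-1}e^{-L(s-s_k)}<\lambda^{-1}\le1.$$
A polygon with $m$ sides then has weight $(k-1)^me^{-s\ell(\xi)}=z^me^{-s\,\exc(\xi)}$. Since $e^{-s_k}$ is comparable to $k^{-1/L}$, the theorem follows from the next two propositions. Constants are independent of $k$.

\begin{proposition}
If $\delta<\delta'<\infty$, then $h_k-s_k\ge c\,e^{-\delta's_k}$ for some $c>0$ and all large $k$.
\end{proposition}

\begin{proof}
Choose a polygon $\xi$ as in Definition \ref{def:delta}, with $m$ sides and excess less than $\delta'$. Its projection joins two vertices $p,q$ of dominant components. Let $\bar\xi$ be its reverse. From a fixed lift of $p$, lift all the concatenations
$$w_1\,\xi\,w_1'\,\bar\xi\,\cdots\,w_j\,\xi\,w_j'\,\bar\xi\qquad(j\ge1),$$
where the $w_i$ and $w_i'$ are closed walks in $G$, possibly empty, based at $p$ and $q$ respectively.

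These polygons have distinct itineraries. Indeed, let the longest tight initial part of the itinerary of $\xi$ have $a$ sides, so that $1\le a<m$. Since $\xi$ begins with a bridge, the longest tight initial part of the whole itinerary has $|w_1|+a$ sides. This determines $|w_1|$, and hence $w_1$. We delete $w_1\xi$ and continue in the same way.

Let $v$ be the unit Perron vector of the component of $p$. The spectral theorem gives $(A^{2i})_{pp}\ge v_p^2\lambda^{2i}$. So the closed walks at $p$ have total weight at least $c/(1-\lambda z)$, and likewise at $q$. By \eqref{eq:lower},
$$\frac{c\,z^me^{-s\delta'}}{1-\lambda z}<1\qquad\text{for }s>h_k.$$
We use $1-\lambda z\le L(s-s_k)$ and let $s\downarrow h_k$. As $h_k-s_k\to0$, the claim follows.
\end{proof}

\begin{proposition}
If $0<\delta'<\delta$, then $h_k-s_k\le Ce^{-\delta's_k}$ for some $C$ and all large $k$.
\end{proposition}

\begin{proof}
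Choose $\rho>0$ with $2\rho<\min\{\varepsilon_0,\delta-\delta'\}$. Put $\varepsilon=\min\{\varepsilon(\rho),\varepsilon_0\}$ and choose an integer $J\ge\delta'/\varepsilon$. Consider the polygon of a shortest path with a given code. A maximal run of good sides follows a walk in one component of $G$. Call the run a \emph{stay} if that component is dominant and the run has at least $2J$ sides.

\textbf{Step 1:} \emph{if there are $j+1$ stays, the excess is at least $j\delta'$.}

Take the part between two consecutive stays, together with the $J$ adjacent sides of each stay. These $j$ portions have no side in common, so it suffices to show that each has excess at least $\delta'$. This is clear if, in one of the two groups of $J$ sides, every side has excess at least $\varepsilon$.

Otherwise the portion contains a subpolygon $\xi$ that has a bad side and whose first and last sides belong to the two stays and have excess less than $\varepsilon$. Suppose its itinerary were tight. By Lemma \ref{lem:near}, the polygon of excess zero with this itinerary has endpoints within $\rho$ of those of $\xi$. Moving its endpoints gives a competitor for $\xi$ of excess at most $2\rho<\varepsilon_0\le\exc(\xi)$. This contradicts minimality, so the itinerary is not tight.

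Replacing the first and last sides of $\xi$ by their bridges increases the excess by at most $2\rho$, and produces a polygon as in Definition \ref{def:delta}. Hence $\exc(\xi)\ge\delta-2\rho>\delta'$.

\textbf{Step 2:} \emph{summation.}

Let $s\ge\bar s\ge s_*$, with $\bar s$ to be fixed. By Step 1, a polygon with $m$ sides and $j+1$ stays has weight at most
$$e^{-(s-\bar s)\delta'j}\;z^m\prod_{\text{bad sides }\zeta}e^{-\bar s\,\exc(\zeta)}.$$
We sum the last two factors over descriptions. A bad side contributes at most $Ce^{-\bar s\varepsilon_0}$, by \eqref{eq:tail} with $\ell_0=L+\varepsilon_0$. A run of good sides is described by the initial point of its first bridge, for which there are boundedly many choices, and by a walk in $G$. A component of spectral radius $\lambda'$ has $O((\lambda')^i)$ walks with $i$ edges. So a stay contributes at most $C/(1-\lambda z)$. Any other run, possibly empty, contributes at most a constant $C_J$ that is independent of $z<1/\lambda$.

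Fix $\bar s$ so that $C_J\,Ce^{-\bar s\varepsilon_0}\le1/2$. Then a whole stretch without stays contributes at most $2C_J$. Therefore $Z_k(s,0)$ is finite provided that
$$\frac{2C_JC}{1-\lambda z}\,e^{-(s-\bar s)\delta'}<1.$$
Take $s=s_k+C'e^{-\delta's_k}$. For large $k$ we have $1-\lambda z\ge L(s-s_k)/2$, so the inequality holds if $C'$ is large enough. Proposition \ref{prop:series} gives $h_k\le s$.
\end{proof}

\section{Convergence of the Bowen-Margulis measures}\label{sec:conv}

We use a theorem of van den Dries and Speissegger \cite{DS}. There is an o-minimal expansion of the real field that defines every function $\sum c_jx^{\alpha_j}$ on $[0,1]$ for which $0\le\alpha_j\to\infty$ and $\sum|c_j|r^{\alpha_j}<\infty$ for some $r>1$. In an o-minimal structure, a bounded definable function of one variable has one-sided limits.

\begin{proof}[Proof of Theorem \ref{thm:conv}]
A limit point of $\{\mm_k\}$ is flow-invariant, and it has maximal entropy on $\B^\perp$ by Theorem \ref{thm:constant}. So it is the suspension of a measure of maximal entropy of the edge shift. The components of $G$ give the irreducible components of this shift, and each has its Parry measure as its only measure of maximal entropy. This proves the first assertion and the case of one dominant component.

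Let $\Sigma$ be finite, so that walls are points. Fix $f\in C(Y)$. For $p,q\in\Sigma$, $|t|\le1$ and $s$ large, put
$$A(s,t)_{pq}=\sum_{\gamma\colon p\to q}\exp\int_\gamma(tf-s),$$
where $\gamma$ runs over the non-trivial local geodesics from $p$ to $q$. This matrix is symmetric and irreducible. Up to the finite sum over codes with $|c|=0$,
$$Z_k(s,tf)=\sum_{m\ge1}(k-1)^m\langle a,A(s,t)^{m-1}b\rangle,$$
where the positive vectors $a,b$ account for the first and last segments. So $Z_k(s,tf)$ is finite exactly when the Perron eigenvalue $\varrho(s,t)$ is less than $1/(k-1)$. For large $k$, Proposition \ref{prop:series} gives $(k-1)\varrho(h_k,0)=1$.

Since $\partial_s\varrho<0$, the equation $(k-1)\varrho(s(t),t)=1$ defines a smooth function near $t=0$. By Proposition \ref{prop:series} we have $h_k+t\,\mm_k(f)\le s(t)$, with equality at $t=0$. Thus $\mm_k(f)=s'(0)=R_f(h_k)$, where
$$R_f(s)=\frac{\sum_{p,q}v_p(s)v_q(s)\sum_{\gamma\colon p\to q}e^{-s\ell(\gamma)}\int_\gamma f}{\sum_{p,q}v_p(s)v_q(s)\sum_{\gamma\colon p\to q}e^{-s\ell(\gamma)}\,\ell(\gamma)}$$
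and $v(s)$ is the positive unit eigenvector of $A(s,0)$.

In the variable $x=e^{-s}$, the inner sums and the entries of $A(s,0)$ are generalized power series that converge absolutely near $0$. After rescaling $x$ they are definable in the structure above. The vector $v$ depends semialgebraically on the matrix, so $R_f$ is a definable function of $x$. It is bounded by $\max|f|$. Hence $\mm_k(f)$ converges for every $f$.

The interior of an edge avoids $\Sigma$. So for each component of $G$ there is $f\ge0$ that is positive at one of its vertices and vanishes on the edges of all the other components. The limit of $\mm_k(f)$ then determines the coefficient of that component in any limit point. Therefore the limit point is unique.
\end{proof}

\section{Gromov-Thurston pairs without a limit measure}\label{sec:osc}

We prove Theorem \ref{thm:osc}. We construct two configurations of four walls. They have the same graph of bridges, but their cheap detours have an even number of sides in one case and an odd number in the other. As $k$ grows, the two parities take turns in contributing more entropy.

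\subsection{Two clusters}
Realize $\HH^n$, $n\ge3$, by the form $-\sqrt2x_0^2+x_1^2+\dots+x_n^2$, with base point $o$ on the $x_0$-axis. \emph{Rational} means defined over $\mathbb Q(\sqrt2)$. Rational reflections are dense among reflections. So rational isometries are dense, and so are rational translations along each coordinate axis.

Fix a rational translation $\tau$ of length $L\ge3$ along the $x_1$-axis, and a rational translation $\sigma$ of length $r\in(0,1)$ along the $x_2$-axis. Let $R$ be the rotation by $\pi/2$ of the $(x_1,x_3)$-plane that takes the $x_1$-direction to the $x_3$-direction. Put $H=\{x_1=0\}$ and $P^*=\{x_1=x_2=0\}$, and define
$$P=\{x_1=x_3=0\},\quad Q=\tau P,\quad U=\tau^{-1}P^*,\quad V_0=R\tau\sigma P^*,\quad V_1=\tau^2\sigma P^*.$$
For $i=0,1$, \emph{cluster $i$} is $\{U,P,Q,V_i\}$. We regard it as a tree with edges $UP$, $PQ$ and a third edge, which is $PV_0$ or $QV_1$.

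The five subspaces lie respectively in the rational hyperplanes $\{x_1=x_3\}$, $\tau H$, $\tau^{-1}H$, $R\tau H$ and $\tau^2H$. In the Klein model $\tau^jH=\{y_1=\tanh jL\}$ and $R\tau H=\{y_3=\tanh L\}$. Since $2\tanh^2L>1$, the four hyperplanes of each cluster have disjoint closures in $\overline{\HH^n}$.

We have $d(U,P)=d(P,Q)=L$, realized by $[\tau^{-1}o,o]$ and $[o,\tau o]$. The rotation $R$ fixes $P$ pointwise, so in both clusters the ends of the third edge are at distance $L':=d(P,\tau\sigma P^*)$. Here $L'>L$, because the common perpendicular of $H$ and $\tau H$ ends at $\tau o\notin\tau\sigma P^*$. Non-adjacent members are more than $L+1$ apart. Indeed, $d(\tau^jH,\tau^{j'}H)=|j-j'|L$ and
$$\cosh d(\tau^{\pm1}H,R\tau H)=\sinh^2L>\cosh(L+1).$$

For a walk $w$ in one of the two trees, let $\ell(w)$ be the least length of a polygon with itinerary $w$. A \emph{passage} is a non-trivial walk that visits $\{U,V_i\}$ exactly at its two ends.

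\begin{lemma}\label{lem:passages}
The passages of cluster $i$ are the following.
\begin{itemize}
\item[(a)] For each even $m\ge2$ there is one from $U$ to $U$ with $m$ sides. Its length is $mL$.
\item[(b)] For each even $m\ge2$ there is one from $V_i$ to $V_i$ with $m$ sides. Its length is at least $mL+2(L'-L)$.
\item[(c)] For each $m\ge2$ with $m\equiv i\pmod2$ there is one from $U$ to $V_i$ with $m$ sides, and its reverse. Their length $\ell_m$ satisfies $\cosh\ell_m=\cosh r\cosh mL$.
\end{itemize}
In (a) and (c) the length is attained by a polygon whose ends on $U$ are at $\tau^{-1}o$, and whose end on $V_i$ is at a point independent of $m$.
\end{lemma}

\begin{proof}
The interior of a passage alternates between $P$ and $Q$. This gives the list, and (a) and (b) follow.

For (c) with $i=0$ we first apply $R^{-1}$ to the last side, which replaces $V_0$ by $\tau\sigma P^*$. The reflection in $\tau^jH$ fixes $\tau^jP$ pointwise and sends $\tau^{j+a}x$ to $\tau^{j-a}x$ for $x\in H$. Reflecting the tail of the polygon at each turn therefore gives a length-preserving bijection onto the polygons with itinerary
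$$\tau^{-1}P^*,\ P,\ \tau P,\ \dots,\ \tau^{m-2}P,\ \tau^{m-1}\sigma P^*.$$
The plane $\{x_3=\dots=x_n=0\}$ meets the first and last subspaces orthogonally, at $\tau^{-1}o$ and $\tau^{m-1}\sigma o$. So the segment between these points realizes their distance. It lies in that plane, so it crosses each intermediate $\tau^jH$ at a point of $\tau^jP$. It is therefore a shortest polygon. It is the hypotenuse of a right triangle with legs $mL$ and $r$, which gives $\ell_m$. Folding back, it ends at $R\tau\sigma o$ if $i=0$ and at $\tau^2\sigma o$ if $i=1$.
\end{proof}

\subsection{Realization in a closed manifold}
Choose a closed ball $B_i$ around $o$ that contains all segments of length at most $L+1$ between distinct members of cluster $i$. Now move cluster $1$, with its hyperplanes and its ball, by a rational isometry. We move it into a small neighbourhood of an ideal point that lies off the closures of the hyperplanes of cluster $0$.

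We obtain eight rational subspaces $P_a$ in eight rational hyperplanes $H_a$ with disjoint closures. The balls $B_0,B_1$ are disjoint, and members of different clusters are more than $L+1$ apart.

\begin{proposition}\label{prop:realize}
There is a Gromov-Thurston pair $(Y,\Sigma)$, with $Y=\Gamma\backslash\HH^n$, for which the $P_a$ are walls and the following hold.
\begin{itemize}
\item[(a)] Every pair of distinct walls at distance at most $L+1$ is a $\Gamma$-translate of a pair of adjacent members of a cluster.
\item[(b)] The balls $gB_i$, for $g\in\Gamma$ and $i=0,1$, are pairwise disjoint.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Gamma_0$ be a torsion-free, orientation-preserving subgroup of finite index in the group of isometries with entries in $\Z[\sqrt2]$. It is a cocompact arithmetic lattice of simplest type, and the stabilizer of a rational subspace acts cocompactly on that subspace. By \cite{BHW,HW}, every quasiconvex subgroup $\Lambda<\Gamma_0$ is an intersection of subgroups of finite index. We use this as follows.

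\smallskip
$(*)$ \emph{If $\mathcal N$ is the $\Lambda$-orbit of a compact set and $M>0$, there is a finite-index subgroup $\Gamma'<\Gamma_0$ containing $\Lambda$ such that $d(\mathcal N,g\mathcal N)>M$ for all $g\in\Gamma'\setminus\Lambda$.}
\smallskip

Indeed, the elements with $d(\mathcal N,g\mathcal N)\le M$ form finitely many double cosets of $\Lambda$, and the non-trivial ones can be avoided.

Choose disjoint closed neighbourhoods $\Omega_a$ of the spheres $\partial_\infty H_a$ in $\overline{\HH^n}$. Take them so small that $\Omega_a$ misses $B_0\cup B_1$ and is more than $L+1$ away from $H_b$ for $b\ne a$. Let $E$ be the compact set of points within $L+1$ of two different hyperplanes $H_a$. Let $M>L+1$ be large in terms of these data.

\textbf{Step 1:} \emph{the pieces of the hypersurface.}

Apply $(*)$ to $P_a$ and the subgroup that preserves $H_a$, $P_a$, the sides of $H_a$ in $\HH^n$ and the sides of $P_a$ in $H_a$. Together with residual finiteness, this gives a subgroup $\Delta_a<\Gamma_0$ with the following properties. It preserves $H_a$ and its sides, and is cocompact on $H_a$. Its non-trivial elements move $o$ by more than $M$. Distinct $\Delta_a$-translates of $P_a$ are more than $M$ apart.

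Let $N_a$ be the closure of a component of $H_a\setminus\Delta_aP_a$ adjacent to $P_a$, and let $\Lambda_a$ be its stabilizer in $\Delta_a$. Then $N_a$ is convex and $\Lambda_a$ acts cocompactly on it. The boundary components of $N_a$ are more than $M$ apart. For large $M$, only $P_a$ among them can meet $E$.

\textbf{Step 2:} \emph{ping-pong.}

Let $1\neq g\in\Lambda_a$. Then $d(go,H_a)=d(o,H_a)$ and $d(o,go)>M$. So for large $M$ the half-space $\{x: d(x,go)\le d(x,o)\}$ lies in $\Omega_a$. Applying this also to $g^{-1}$, we get $g(\HH^n\setminus\Omega_a)\subseteq\Omega_a$.

Let $\Lambda$ be generated by the $\Lambda_a$. A non-empty reduced word that begins in $\Lambda_a$ and ends in $\Lambda_b$ maps $\HH^n\setminus\Omega_b$ into $\Omega_a$. Hence (b) holds for $g\in\Lambda$. Removing an initial letter in $\Lambda_a$ and a final letter in $\Lambda_b$, if present, we also get
\begin{equation}\label{eq:pingpong}
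d(H_a,gH_b)>L+1\qquad\text{for }g\in\Lambda\setminus\Lambda_a\Lambda_b.
\end{equation}

The group $\Lambda$ is quasiconvex. Indeed, for a reduced word $g_1\cdots g_m$, the broken geodesic $[o,g_1o,g_1g_2o,\dots]$ has sides longer than $M$. Its angles are bounded below independently of large $M$, because the spheres $\partial_\infty H_a$ are disjoint. For large $M$ it is therefore a uniform quasi-geodesic. Each of its sides stays at bounded distance from $\Lambda o$, since the $\Lambda_a$ are quasiconvex.

\textbf{Step 3:} \emph{closing up.}

Apply $(*)$ to $\mathcal N=\Lambda(B_0\cup B_1\cup\bigcup_aN_a)$ with the constant $L+1$, and call the resulting lattice $\Gamma$. Then (b) holds.

If $g\in\Gamma$ and $d(N_a,gN_b)\le L+1$, then $g\in\Lambda_a\Lambda_b$ by \eqref{eq:pingpong}. So $(N_a,gN_b)$ is a translate of $(N_a,N_b)$. In particular the two sets meet only if $a=b$ and $g\in\Lambda_a$. Thus $N=\bigsqcup_a\Lambda_a\backslash N_a$ embeds in $Y$ as a compact totally geodesic hypersurface. It is two-sided, hence orientable, and $\Sigma=\partial N$ is totally geodesic.

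The walls are the translates of the boundary components of the $N_a$. Two distinct walls within $L+1$ of each other lie, after a translation, in $N_a$ and $N_b$. We have $a\ne b$ because $M>L+1$. Both walls then meet $E$, so they are $P_a$ and $P_b$. This proves (a).
\end{proof}

For this pair $\mathrm{inj}^\perp(\Sigma)=L$. The graph $G$ has two components $G_0,G_1$, each a path with two edges, and $G_i$ lies in the image of $B_i$. So $\lambda=\sqrt2$ and $(k-1)e^{-s_kL}=2^{-1/2}$.

\subsection{The contribution of each cluster}
For $i=0,1$ define
$$g_i=g_i(k)=\sum_{m\ge2,\ m\equiv i\ (2)}2^{-m/2}e^{-s_k(\ell_m-mL)},\qquad u_i=u_i(k)=\frac{g_i^2}{4L}.$$
Put $\delta_0=2\log\cosh r\in(0,1)$ and $x_k=\frac1{2L}\log(s_k\tanh^2r)$. Let
$$\psi(x)=2^{x/2}\exp(-e^{2Lx}),\qquad\Psi(x)=\sum_{j\in\Z}\psi(x+2j).$$

\begin{lemma}\label{lem:periodic}
The function $\Psi$ is positive, real-analytic and $2$-periodic, but not $1$-periodic. As $k\to\infty$,
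$$u_i=\frac1{4L}\,e^{-\delta_0s_k}\,2^{-x_k}\big(\Psi(x_k+i)^2+o(1)\big).$$
\end{lemma}

\begin{proof}
The series converges locally uniformly for $|\operatorname{Im}x|<\pi/(4L)$, so $\Psi$ is analytic. The substitution $t=e^{2Lx}$ gives
$$\int_0^2\Psi(x)e^{\mathrm i\pi x}dx=\int_\R\psi(x)e^{\mathrm i\pi x}dx=\frac1{2L}\int_0^\infty t^{\omega-1}e^{-t}dt,\qquad\omega=\frac{\log\sqrt2+\mathrm i\pi}{2L}.$$
This is non-zero, because Euler's Gamma function has no zeros. It would vanish if $\Psi$ were $1$-periodic.

Write $\ell_m=mL+\delta_0/2+y_m$. The formula for $\cosh\ell_m$ becomes
$$e^{y_m}+\frac{e^{-2mL}e^{-y_m}}{\cosh^2r}=1+e^{-2mL}.$$
Hence $y_m=\theta_m\tanh^2r\,e^{-2mL}$ with $\theta_m>0$ and $\theta_m\to1$. Therefore
$$g_i=e^{-\delta_0s_k/2}\,2^{-x_k/2}\sum_{m\ge2,\ m\equiv i\ (2)}2^{(x_k-m)/2}\exp\big(-\theta_me^{2L(x_k-m)}\big).$$
Since $\inf\theta_m>0$, the terms with $|x_k-m|>D$ have small sum for large $D$, uniformly in $k$. The other terms equal $\psi(x_k-m)+o(1)$, because $x_k\to\infty$. So the sum is $\Psi(x_k+i)+o(1)$.
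\end{proof}

For $u>0$, give a walk $w$ with $|w|$ sides the weight $(k-1)^{|w|}e^{-(s_k+u)\ell(w)}$. Let $S_i(u)$ be the total weight of all walks in cluster $i$.

\begin{lemma}\label{lem:cluster}
Fix $\beta\in(0,1)$. For large $k$ we have $h_k\ge s_k+(1-\beta)u_i$, and $S_i(u)\le C_\beta/u_i$ for all $u\ge(1+\beta)u_i$.
\end{lemma}

\begin{proof}
Let $u=cu_i$ with $c>0$ fixed. Let $a$, $b$ and $g$ be the total weights of the passages from $U$ to $U$, from $V_i$ to $V_i$, and from $U$ to $V_i$. By Lemma \ref{lem:passages},
$$a=\frac1{2e^{2Lu}-1}=1-(c+o(1))g_i^2,\qquad b\le e^{-2s_k(L'-L)}=o(1).$$
Also $0\le g_i-g\le u\sum_m2^{-m/2}\ell_m=O(g_i^2)$, so $g^2=(1+o(1))g_i^2$.

Take $c=1-\beta$. Then $a+g^2>1$ for large $k$. The shortest polygons of Lemma \ref{lem:passages} give loops $U\to U$ and $U\to V_i\to U$, all based at one point of $U$, with total weight $a+g^2$. Their concatenations have distinct itineraries and infinite total weight. By \eqref{eq:lower}, $h_k\ge s_k+u$.

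Take $c=1+\beta$. Cut a walk at its visits to $U$ and $V_i$. Its length is at least the sum of the lengths of the parts. The parts before the first visit and after the last one alternate between $P$ and $Q$, as do the walks with no visit. Each side weighs at most $2^{-1/2}$, so these have bounded total weight. Thus $S_i(u)$ is at most a constant times the sum of the entries of $\sum_{j\ge0}\mathsf M^j$, where $\mathsf M=\left(\begin{smallmatrix}a&g\\g&b\end{smallmatrix}\right)$. Now $a,b<1$ and
$$\det(I-\mathsf M)=(1-a)(1-b)-g^2=(\beta+o(1))g_i^2>0.$$
So the Perron eigenvalue of $\mathsf M$ is less than $1$, and $(I-\mathsf M)^{-1}$ has entries $O(1/u_i)$. Since $S_i$ is decreasing, the bound holds for all larger $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
Choose a continuous $\varphi\colon Y\to[0,1]$ equal to $0$ on the image of $B_0$ and to $1$ on the image of $B_1$. Fix $\beta\in(0,1)$.

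\textbf{Claim.} \emph{For large $k$, if $\theta\ge0$, $u\ge(1+\beta)u_0$ and $u-\theta\ge(1+\beta)u_1$, then}
\begin{equation}\label{eq:claim}
h_k+\theta\,\mm_k(\varphi)\le s_k+u.
\end{equation}

By Proposition \ref{prop:series} it suffices to show that $Z_k(s_k+u,\theta\varphi)$ is finite. Call a side \emph{short} if its length is at most $L+1$, and \emph{long} otherwise. By Proposition \ref{prop:realize}, a run of short sides stays in a single ball $gB_i$, and its itinerary is a walk in the corresponding translate of cluster $i$. The initial vertex of the run is known up to a bounded error, which leaves boundedly many choices for that ball. So a maximal run, possibly empty, contributes at most
$$1+C\big(S_0(u)+S_1(u-\theta)\big)=O(1/u_0+1/u_1)=o(e^{s_k}).$$
Here we used Lemmas \ref{lem:periodic} and \ref{lem:cluster} and $\delta_0<1$. Since $u\ge\theta$, \eqref{eq:tail} shows that a long side contributes at most $C(k-1)e^{-s_k(L+1)}\le Ce^{-s_k}$. The product of the two contributions tends to zero. So the sum over the number of long sides converges, which proves the Claim.

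We prove (ii). The Claim with $\theta=0$ and Lemma \ref{lem:cluster} give, as $\beta$ is arbitrary,
\begin{equation}\label{eq:max}
h_k-s_k=(1+o(1))\max\{u_0,u_1\}.
\end{equation}
Comparing with Theorem \ref{thm:rate} shows that $\delta=\delta_0$. We have $2Lx_k=\log\log k+\text{const}+o(1)$. By Lemma \ref{lem:periodic}, the formula in (ii) holds with $\Theta$ equal to a constant multiple of $\max\{\Psi(x),\Psi(x+1)\}^2$, after the corresponding affine change of variable. This maximum is $1$-periodic in $x$. It equals the non-constant analytic function $\Psi^2$ on an interval, so it is not constant.

We prove (i). Since $\Psi$ is $2$-periodic and not $1$-periodic, there is $x_*$ with $\Psi(x_*)>\Psi(x_*+1)$. We have $x_k\to\infty$ and $x_{k+1}-x_k\to0$, so $x_k\to x_*$ modulo $2$ along a subsequence. Along it $u_1/u_0$ tends to some $q<1$. Apply \eqref{eq:claim} with $u=(1+\beta)u_0$ and $\theta=(1+\beta)(u_0-u_1)$. Together with \eqref{eq:max} this gives
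$$\limsup\mm_k(\varphi)\le\frac{\beta}{1-q}.$$
So $\mm_k(\varphi)\to0$ along the subsequence. By Theorem \ref{thm:conv}, the subsequence converges to the Parry measure of $G_0$.

Along a subsequence with $x_k\to x_*+1$ modulo $2$ we have $u_0/u_1\to q$ instead. The same argument, with the clusters exchanged and $1-\varphi$ in place of $\varphi$, gives convergence to the Parry measure of $G_1$.
\end{proof}

\section{Examples in positive curvature}\label{sec:positive}

\begin{proof}[Proof of Proposition \ref{prop:positive}]
By scaling, it suffices to give each example for some $\kappa>0$.

For the first, let $Y$ be the round sphere $\mathbb S^2$ and $\Sigma$ its two poles. Any bi-infinite concatenation of meridians lifts to a local geodesic of the wedge of degree two, by changing copy at every pole. Using $j$ meridians gives $\htop(\B)\ge(\log j)/\pi$ for every $j$.

For the second we place smaller and smaller copies of one horseshoe in a flat cylinder. For small $a\ne0$, the forced Duffing equation $\ddot\xi=\xi-\xi^3+a\cos\pi t$ has a transverse homoclinic orbit \cite[Section 4.5]{GH}. So its time-two map has a compact hyperbolic invariant set of entropy $c>0$. On a neighbourhood of the corresponding orbits we can write the equation as $\ddot\xi=\partial_\xi W(\xi,t)$, where $W\ge0$ is smooth, compactly supported in $\xi$, and even and $2$-periodic in $t$. On the torus $X=\R/\Z\times\R/2\Z$ take the metric
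$$dx^2+(1+2V)\,dt^2,\qquad V(x,t)=\sum_j\varepsilon_j^2\,W\Big(\frac{x-p_j}{\varepsilon_j},t\Big),$$
where $\varepsilon_j\to0$ and the summands are supported in disjoint vertical strips.

The partial sums are bounded in $C^2$. So the metric is $C^{1,1}$, and it is a limit of smooth metrics with uniform bounds on curvature and injectivity radius. It is therefore locally CAT$(\kappa)$ for some $\kappa$. Its geodesic flow is Lipschitz, so it has finite entropy. Put $Y=\{0\le t\le1\}$ and $\Sigma=\partial Y$. Then $X$ is the wedge of degree two, so $\htop(\B)<\infty$.

The circles $t=\text{const}$ are geodesics, so $t$ is strictly monotone along all other geodesics. Thus every external piece crosses $Y$, and $\freq_{\mathrm{ext}}\equiv0$. Moreover $L=1$, and the shortest segments are the vertical ones on which $V=0$. Every element of $\B^\perp$ is then $2$-periodic, so $\htop(\B^\perp)=0$.

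In the $j$-th strip, the geodesics $x=p_j+\varepsilon_j\xi(t)$ are the extremals of the Lagrangian
$$\varepsilon_j^{-2}\Big(\sqrt{1+\varepsilon_j^2(\dot\xi^2+2W)}-1\Big).$$
It converges smoothly on compact sets to $\dot\xi^2/2+W$. By the structural stability of hyperbolic sets, for large $j$ the return map to $\{t=0\}$ has a compact invariant set of entropy $c$, with return time $2+O(\varepsilon_j^2)$. Suspending and projecting gives measures $\mu_j$ on $\B$ with $\int\freq\,d\mu_j\to1$. Abramov's formula and Proposition \ref{prop:CI} allow us to choose them with $h_{\mu_j}=\mathscr P_2(\mu_j)\ge c/3$. Hence
$$h_k\ge\limsup_j\mathscr P_k(\mu_j)\ge\log(k-1)+c/3$$
for every $k\ge2$.
\end{proof}

\end{document}
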